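\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
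\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\title{\Large\textbf{\textsc{On completeness of compact flat pseudo-Riemannian manifolds of signature $(2,n)$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every compact Kleinian flat pseudo-Riemannian manifold of signature $(2,n)$ is geodesically complete. This was known only up to dimension $4$. It follows from two new cases of the Kleinian Markus conjecture, both valid in every dimension. In the first, the Zariski closure of the linear holonomy has no simple factor of real rank at least two, and its radical is arbitrary. In the second, it is reductive of any rank and its Weyl group contains $-\mathrm{Id}$. Without the Kleinian assumption, we show that the universal cover of a compact flat manifold of signature $(2,n)$ is diffeomorphic to $\R^{n+2}$. It follows that such a manifold is complete if and only if its fundamental group is virtually solvable.
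\end{abstract}

\tableofcontents

\section{Introduction}

Is a compact pseudo-Riemannian manifold with parallel curvature tensor geodesically complete? When it is, the manifold is a quotient of a symmetric space, and its classification becomes a problem about discrete groups. The most basic model is the flat space, and the first signature beyond the Lorentz one is $(2,n)$. This is the case treated here.

\subsection{Brief history}
Carri\`ere \cite{Car} proved that compact flat Lorentz manifolds are complete. Klingler \cite{Kli} extended this to constant curvature, and Leistner and Schliebner \cite{LS} to pp-waves. Carri\`ere's theorem is a case of the conjecture of Markus that compact affine manifolds with parallel volume are complete. His proof uses that a divergent sequence in $\OO(1,n)$ contracts only one direction, which fails in $\OO(2,n)$.

In higher signature, most of the literature concerns \emph{Kleinian} manifolds, that is, finite covers of quotients of a domain of the model. Tholozan \cite{Tho} proved their completeness for the flat geometries with linear group $\UU(1,n)$ or $\SO(3,\C)$. Hanounah \cite{Han} proved it for symmetric rank $1$ pp-waves of signature $(2,2)$, and raised the problem in higher dimensions. Diaf, Galiay and Hanounah settled the flat case in signature $(2,2)$ \cite{DGH1}. In \cite{DGH2} they proved the Kleinian Markus conjecture when the holonomy is virtually solvable, and when its linear part lies in a semisimple group of real rank one.

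\subsection{Flat manifolds of signature $(2,n)$}
All manifolds are connected and without boundary. A metric of signature $(p,q)$ has $p$ negative directions. Our main result is the following.

\begin{theorem}\label{thm:main}
Every compact Kleinian flat pseudo-Riemannian manifold of signature $(2,n)$ is geodesically complete.
\end{theorem}

The second result needs no assumption on the developing map.

\begin{theorem}\label{thm:general}
Let $M$ be a compact flat pseudo-Riemannian manifold of signature $(2,n)$. Then its universal cover is diffeomorphic to $\R^{n+2}$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is geodesically complete;
\item[(ii)] $M$ is Kleinian;
\item[(iii)] $\pi_1(M)$ is virtually solvable;
\item[(iv)] at some point of $M$, the exponential map is defined on the whole of some negative definite $2$-plane.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(iii) is the theorem of Abels, Margulis and Soifer \cite{AMS}. We prove the asphericity, and that each of (ii), (iii), (iv) implies (i).

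\subsection{The Kleinian Markus conjecture}
Let $V=\R^d$, and let $L(\gamma)$ denote the linear part of $\gamma\in\Aff(V)$. A group $\Gamma\subset\Aff(V)$ \emph{divides} a non-empty connected open set $\Omega\subset V$ if it preserves $\Omega$ and acts on it properly discontinuously and cocompactly. The Kleinian Markus conjecture states that if $\Gamma$ also preserves the volume, then $\Omega=V$. Theorem \ref{thm:main} is deduced from the next statement.

\begin{theorem}\label{thm:affine}
Let $\Gamma\subset\Aff(V)$ preserve the volume and divide $\Omega$. Let $H$ be the Zariski closure of $L(\Gamma)$. Then $\Omega=V$ in each of the following cases.
\begin{itemize}
\item[(a)] Every simple factor of a Levi subgroup of $H$ has real rank at most one. In this case $\Gamma$ is virtually polycyclic.
\item[(b)] $H$ is reductive, and some element of $H$ acts by $-\mathrm{Id}$ on the Lie algebra $\fa$ of a maximal split torus.
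\end{itemize}
\end{theorem}

Case (a) contains the completeness theorems of \cite{DGH1,DGH2}. Case (b) applies whenever $H$ is semisimple and its restricted root system has no component of type $A_k$ ($k\geq2$), $D_{2k+1}$ or $E_6$. For instance, it applies to Zariski dense holonomy in $\Sp(2m,\R)$, and in $\SO(p,q)$ unless $p=q$ is odd.

\subsection{Applications}
\subsubsection{Flat geometries of rank two}
In rank two, the two cases together remove all assumptions on the Zariski closure.

\begin{theorem}\label{thm:ranktwo}
Let $J\subset\GL(V)$ be a volume preserving reductive algebraic group of real rank at most two, whose restricted root system is not of type $A_2$ or $G_2$. Then every compact Kleinian $(J\ltimes V,V)$-manifold is complete.
\end{theorem}

Besides $\OO(2,n)$, this covers $\UU(2,n)$, $\Sp(2,n)$, $\Sp(4,\R)$, $\Sp(4,\C)$, $\OO(4,\C)$ and $\OO(5,\C)$, each in an arbitrary representation.

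\subsubsection{Completeness is a topological property}
Theorem \ref{thm:general} immediately gives the following.

\begin{cor}
If a compact manifold carries one complete flat metric of signature $(2,n)$, then all its flat metrics of this signature are complete.
\end{cor}

\subsubsection{Lightlike leaves of pp-waves}
The lightlike leaves of the pp-waves of \cite{Han} are modeled on the group $\mathrm{L}_u(1,n-1)$ of affine maps of $\R^{n+1}$ with linear part
\[
\begin{pmatrix}1&\star\\0&A\end{pmatrix},\qquad A\in\OO(1,n-1).
\]
By Theorem \ref{thm:affine}(a), the compact Kleinian manifolds of this geometry are complete and have virtually polycyclic fundamental group. Both statements are asked for in \cite{Han}.

\subsection{Open questions}
We do not remove the Kleinian assumption from Theorem \ref{thm:main}. By Theorem \ref{thm:general}, what remains is a question about fundamental groups.

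\begin{question}
Is the fundamental group of every compact flat manifold of signature $(2,n)$ virtually solvable?
\end{question}

In the Kleinian setting our method stops at signature $(3,3)$, because two totally isotropic $3$-planes in the same $\SO(3,3)$-orbit are never transverse.

\subsection{Organization of the article}
Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:limit} finds a full affine subspace in the boundary of any proper divisible domain, and proves Theorem \ref{thm:affine}(b). Section \ref{sec:rankone} proves Theorem \ref{thm:affine}(a). Theorems \ref{thm:main} and \ref{thm:ranktwo} follow in Section \ref{sec:ranktwo}. Section \ref{sec:cover} describes the universal cover of a compact flat manifold of any signature, and proves Theorem \ref{thm:general}.

\section{Affine structures and algebraic groups}\label{sec:prelim}

\subsection{Affine structures}
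A compact affine manifold $M$ has a developing map $D:\M\to V$, which is equivariant under a representation of $\pi_1(M)$ onto the holonomy group $\Gamma\subset\Aff(V)$. It is geodesically complete if and only if $D$ is a diffeomorphism. We call $M$ \emph{Kleinian} if $D$ is a covering of its image $\Omega$ and $\Gamma$ divides $\Omega$. In that case $M$ is complete if and only if $\Omega=V$.

A group dividing $\Omega$ is discrete and finitely generated, and its finite index subgroups also divide $\Omega$. By Selberg's lemma we may therefore assume that it is torsion free, and then $\Gamma\backslash\Omega$ is a compact affine manifold with holonomy $\Gamma$.

\begin{fact}[Goldman--Hirsch]\label{fact:GH}
Let $M$ be a compact affine $d$-manifold with parallel volume and holonomy group $\Gamma$.
\begin{itemize}
\item[(1)] The Zariski closure of $\Gamma$ acts transitively on $V$ \cite{GH2}.
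\item[(2)] The cohomological dimension satisfies $\cd(\Gamma)\geq d$ \cite[Corollary 2.11]{GH1}.
\item[(3)] If $\Gamma$ is virtually polycyclic of Hirsch length at most $d$, then $M$ is complete \cite[Theorem 3.5]{GH2}.
\end{itemize}
\end{fact}

\subsection{Algebraic groups and discrete subgroups}
Algebraic groups are linear, defined over $\R$, and identified with their real points. A \emph{Levi subgroup} is a maximal connected semisimple subgroup. A reductive algebraic group of affine maps has a fixed point, since it acts completely reducibly on $V\oplus\R$.

\begin{notation}
The \emph{hull} of a linear group is the identity component, in the usual topology, of its Zariski closure. For a hull $G$, we denote by $S(G)$ the adjoint group of the sum of the non-compact simple ideals of $\mathfrak g/\mathrm{rad}(\mathfrak g)$.
\end{notation}

The kernel of the projection $G\to S(G)$ is a compact extension of the solvable radical. So it is amenable and has finitely many components.

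\begin{fact}[{\cite[Lemma 2.2]{Mil}}]\label{fact:Milnor}
A discrete subgroup of an amenable Lie group with finitely many components is virtually polycyclic.
\end{fact}

\begin{fact}[{Auslander, see \cite[Theorem 8.24]{Rag}}]\label{fact:Aus}
Let $\Gamma$ be a discrete subgroup of a connected Lie group $G$. The closure of its image in $G/\mathrm{Rad}(G)$ has solvable identity component.
\end{fact}

If moreover $G$ is the hull of $\Gamma$, the Lie algebra of this closure is a solvable ideal, hence is zero. So in this case \emph{the image of $\Gamma$ in $S(G)$ is discrete}.

\begin{fact}[{Margulis \cite[Theorem IX.6.15]{Mar}}]\label{fact:Margulis}
Let $\Lambda$ be an irreducible lattice in a connected adjoint semisimple Lie group without compact factors and of real rank at least two. The image of any finite dimensional real representation of $\Lambda$ has semisimple hull.
\end{fact}

\begin{fact}[Borel--Tits \cite{BT}]\label{fact:BT}
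A non-reductive algebraic subgroup of a connected reductive algebraic group lies in a proper parabolic subgroup defined over $\R$.
\end{fact}

\section{Limit subspaces of a divisible domain}\label{sec:limit}

In this section $\Gamma\subset\Aff(V)$ divides a domain $\Omega\neq V$. We fix a compact set $C\subset\Omega$ with $\Gamma C=\Omega$.

\subsection{Strategy of the proof}
Carri\`ere \cite{Car} observed that the images of a small ball under $\Gamma$ flatten onto pieces of affine subspaces of the boundary. Tholozan \cite{Tho} observed that two such pieces cannot cross transversally. In \cite{Tho,DGH2}, the pieces are extended to full subspaces by using that any two possible directions are equal or transverse, which is a rank one phenomenon. We show that a piece of \emph{minimal dimension} extends for every group $\Gamma$. Then a single transverse translate gives a contradiction.

\subsection{Degenerations}
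\begin{defi}
A \emph{degeneration} is a sequence $(\gamma_k,x_k)$ in $\Gamma\times\Omega$ such that:
\begin{itemize}
\item the $\gamma_k$ are pairwise distinct;
\item $x_k$ converges to a point $x\in\Omega$, and $\gamma_kx_k$ converges to a point $y\in V$;
\item the graphs $R_k=\{(v,L(\gamma_k)v):v\in V\}$ converge to a subspace $R$ in the Grassmannian of $V\oplus V$.
\end{itemize}
Its \emph{endpoint} is $y$. Its \emph{direction} is the projection $E$ of $R$ to the second factor.
\end{defi}

\begin{lemma}\label{lem:open}
The endpoints of degenerations are exactly the points of $\partial\Omega$. If a degeneration has endpoint $y$ and direction $E$, then every point of $y+E$ close to $y$ is the endpoint of a degeneration with direction $E$.
\end{lemma}

\begin{proof}
An endpoint lies in $\overline\Omega$, and it is not in $\Omega$ because the action is proper. Conversely, a point $y\in\partial\Omega$ is a limit of points $\gamma_kx_k$ with $x_k\in C$. No element of $\Gamma$ occurs infinitely often, since each $\gamma C$ is a compact subset of $\Omega$. So a subsequence is a degeneration.

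Let $(v,w)\in R$ with $x+v\in\Omega$, and choose $(v_k,w_k)\in R_k$ converging to $(v,w)$. For large $k$, the sequence $(\gamma_k,x_k+v_k)$ is a degeneration with endpoint $y+w$ and direction $E$. The projection $R\to E$ is open, so the second claim follows.
\end{proof}

\begin{pr}\label{prop:full}
Choose a degeneration whose direction $E$ has minimal dimension, and let $y$ be its endpoint. Then every point of $A=y+E$ is the endpoint of a degeneration with direction $E$. In particular $A\subset\partial\Omega$.
\end{pr}

\begin{proof}
The set of such points is non-empty and open in $A$ by Lemma \ref{lem:open}. We show that it is closed. Let $y^j\to y'$ be a sequence in this set. For each $j$ take a degeneration with endpoint $y^j$ and direction $E$, and denote its limits by $x^j$ and $R^j$.

For fixed $\delta\in\Gamma$, replacing $(\gamma_k,x_k)$ by $(\gamma_k\delta,\delta^{-1}x_k)$ changes neither the endpoint nor the direction. So we may assume $x^j\in C$. After extraction, $x^j\to x'\in C$ and $R^j\to R'$. From the $j$-th degeneration pick one term which is within $1/j$ of the three limits $x^j$, $y^j$, $R^j$, and whose group element has not been picked before. These terms form a degeneration with endpoint $y'$ and limit graph $R'$.

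Each $R^j$ lies in $V\oplus E$, hence so does $R'$. The new direction is therefore contained in $E$, and it equals $E$ by minimality.
\end{proof}

\begin{pr}\label{prop:cross}
Let $E$ be as above, and let $H$ be the Zariski closure of $L(\Gamma)$. Then $E+hE\neq V$ for every $h\in H$.
\end{pr}

\begin{proof}
The condition is Zariski closed in $h$, so it suffices to treat $h=L(\gamma)$ with $\gamma\in\Gamma$. Put $E'=hE$ and $A'=\gamma A\subset\partial\Omega$, and assume that $E+E'=V$. Then $A$ and $A'$ meet at a point $z$. By Proposition \ref{prop:full} there is a degeneration $(\gamma_k,x_k)$ with endpoint $z$ and direction $E$.

The linear map $V\oplus V\to V/E'$, $(v,w)\mapsto w \bmod E'$, is surjective on the limit graph $R$. For large $k$, its restrictions to $R_k$ thus have right inverses of bounded norm. Since $z-\gamma_kx_k\to0$, there are $(v_k,w_k)\in R_k$ tending to $0$ with $w_k\equiv z-\gamma_kx_k \bmod E'$. Then
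\[
\gamma_k(x_k+v_k)=\gamma_kx_k+w_k\in z+E'=A'\subset\partial\Omega.
\]
This is absurd, because $x_k+v_k\in\Omega$ for large $k$.
\end{proof}

\subsection{Reductive linear holonomy}
\begin{proof}[Proof of Theorem \ref{thm:affine}(b)]
Assume $\Omega\neq V$, and let $(\gamma_k,x_k)$ be a degeneration whose direction $E$ has minimal dimension. Use the Cartan decomposition $H=K\exp(\fa)K$ to write $L(\gamma_k)=u_k\exp(a_k)u'_k$. Let $V=\bigoplus V_\lambda$ be the decomposition into weight spaces of $\fa$. After extraction, $u_k\to u$, the sequence $u'_k$ converges, and each $\lambda(a_k)$ has a limit in $[-\infty,+\infty]$.

If $\lambda(a_k)\to-\infty$, the graph of $\exp(a_k)$ on $V_\lambda$ converges to $V_\lambda\oplus0$. Otherwise it converges to a subspace whose second projection is $V_\lambda$. Hence
\[
E=u\cdot\bigoplus_{\lambda\in\Phi}V_\lambda,\qquad \Phi=\{\lambda:\ \lim\lambda(a_k)>-\infty\}.
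\]
Let $w\in H$ act by $-\mathrm{Id}$ on $\fa$, so that $wV_{-\lambda}=V_\lambda$. For each weight $\lambda$, at least one of $\lambda$ and $-\lambda$ lies in $\Phi$. Therefore $E+uwu^{-1}E=V$, contradicting Proposition \ref{prop:cross}.
\end{proof}

\section{Levi factors of rank one}\label{sec:rankone}

In this section $\Gamma$ preserves the volume and divides $\Omega$. Let $G\subset\Aff(V)$ be its hull. It preserves the volume, and its Levi subgroups are locally isomorphic to those of $H$. After passing to a finite index subgroup, $\Gamma$ lies in $G$, and both $\Gamma$ and its image in $S(G)$ are torsion free. By Fact \ref{fact:GH}(1) and the connectedness of $V$, the group $G$ acts transitively on $V$.

\subsection{Strategy of the proof}
For complete manifolds there is a classical way to prove virtual solvability. One divides by the solvable part of $\Gamma$, and compares the cohomological dimension of the quotient group with the dimension of a representation; see \cite{GK,GM,Soi,Tom}. That method uses the properness of the action on $V$, which we do not have. We show that one proper orbit is enough, and the invariant volume provides one. The following lemma plays the role of the recurrence argument in \cite{DGH2}.

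\begin{lemma}\label{lem:orbit}
There is a point $x\in\Omega$ whose orbit map $\Gamma\to V$, $\gamma\mapsto\gamma x$, is proper.
\end{lemma}

\begin{proof}
Let $O\subset\Omega$ be a non-empty open set with pairwise disjoint translates. For every compact set $C\subset V$,
\[
\int_O\#\{\gamma:\gamma x\in C\}\,dx=\sum_{\gamma}\vol(\gamma O\cap C)\leq\vol(C).
\]
Exhausting $V$ by countably many compact sets, we see that almost every $x\in O$ works.
\end{proof}

We fix such a point $x$ for the rest of the section.

\subsection{The solvable part of the holonomy}
\begin{notation}
Let $\Gamma_0$ be the kernel of $\Gamma\to S(G)$. It is virtually polycyclic by Fact \ref{fact:Milnor}; let $r$ be its Hirsch length. Its hull $Z$ is solvable and normal in $G$. We write $Z=N\rtimes B$, where $N$ is the unipotent radical and $B$ is the identity component of a maximal torus. Finally, $\Gamma_1=\Gamma_0\cap Z$.
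\end{notation}

The group $\Gamma_1$ has finite index in $\Gamma_0$, is normal in $\Gamma$, and is Zariski dense in $Z$.

\begin{pr}\label{prop:solvable}
The following hold.
\begin{itemize}
\item[(1)] $N$ acts freely on $V$, with the same orbits as $Z$, and $\dim N=r$.
\item[(2)] Conjugation by $G$ preserves the Haar measure of $N$.
\item[(3)] There is a compact set $C_0\subset N$ such that $Ny=\Gamma_1C_0y$ for every $y\in V$.
\end{itemize}
\end{pr}

\begin{proof}
The group $B$ fixes a point. Since $G$ is transitive and normalizes $Z$, every $y\in V$ is fixed by a $G$-conjugate $B_y$ of $B$. Hence $Zy=NB_yy=Ny$.

Put $N_1=[Z,Z]\subset N$ and $\Delta=\Gamma_1\cap N_1$. The group $\Delta$ is discrete and contains $[\Gamma_1,\Gamma_1]$, so it is Zariski dense in the unipotent group $N_1$. It is therefore a cocompact lattice of $N_1$, of Hirsch length $\dim N_1$ \cite[Chapter II]{Rag}.

Let $\tau:Z\to N/N_1$ be the homomorphism with kernel $N_1B$ that extends the projection of $N$. The maximal tori of $Z$ are conjugate under $N$. So $\ker\tau=N_1B_y$ for all $y$, and $\tau$ is $G$-equivariant. As $\Delta$ is cocompact in $N_1$, for each compact set $C\subset N/N_1$ there is a compact set $C'\subset N$ such that
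\begin{equation}\label{eq:tau}
\tau^{-1}(C)\subset\Delta\, C'B_y\qquad\text{for all }y\in V.
\end{equation}
If $\gamma\in\Gamma_1\cap\tau^{-1}(C)$, then $\gamma x\in\Delta C'x$. By the choice of $x$, such elements lie in finitely many cosets of $\Delta$. Thus the map $\Gamma_1/\Delta\to N/N_1$ has finite kernel and discrete image. This image spans the vector space $N/N_1$ by Zariski density, so it is a lattice. Hence $r=\dim N_1+\dim N/N_1=\dim N$.

The group $\Gamma$ preserves the lattices $\Delta\subset N_1$ and $\tau(\Gamma_1)\subset N/N_1$. This proves (2) for $\Gamma$, and then for $G$ by Zariski density. To get (3), apply \eqref{eq:tau} to a compact set $C$ with $\tau(\Gamma_1)+C=N/N_1$.

It remains to prove freeness. As $N$ is normal and $G$ is transitive, it suffices to do so at $x$. Let $m\in N$ fix $x$. With $C$ as in the last step, choose $\gamma_k\in\Gamma_1$ such that $\tau(\gamma_km^{-k})\in C$. Then $\gamma_kx=\gamma_km^{-k}x\in\Delta C'x$. So the $\gamma_k$ lie in finitely many cosets of $\Delta$, and $k\tau(m)$ is bounded. Hence $m\in N_1$. The orbit map of $N_1$ at $x$ is proper, because that of its cocompact subgroup $\Delta$ is. So $m$ lies in a compact unipotent group, and $m=1$.
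\end{proof}

\subsection{The space of orbits}
Let $X=N\backslash V$, and let $o\in X$ be the image of $x$. Orbits of unipotent groups are closed, so $X=G/NG_x$ is a connected homogeneous space of $G$. By Proposition \ref{prop:solvable}, it has dimension $d-r$, it carries a $G$-invariant volume, and $Z$ acts trivially on it. By (3) and the choice of $x$,
\begin{equation}\label{eq:proper}
\text{the orbit map }\ \Gamma/\Gamma_1\to X,\quad\gamma\mapsto\gamma o,\ \text{ is proper.}
\end{equation}

Let $G'$ be the quotient of $G$ by the kernel of its action on $X$. This kernel is Zariski closed in $G$, so $G'$ is again the identity component of an algebraic group. Let $\Gamma'$ be the image of $\Gamma$ in $G'$. It is Zariski dense. By \eqref{eq:proper}, it is discrete and the map $\Gamma/\Gamma_1\to\Gamma'$ has finite kernel.

The group $S=S(G')$ is a quotient of $S(G)$. Let $Y$ be its Riemannian symmetric space, and let $\Lambda$ be the image of $\Gamma$ in $S$.

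\begin{pr}\label{prop:dim}
The group $\Lambda$ is discrete, and the kernel of $\Gamma\to\Lambda$ is $\Gamma_0$. Moreover $\dim X\leq\dim Y$, and if equality holds then $\Lambda$ is cocompact in $S$.
\end{pr}

\begin{proof}
Discreteness follows from Fact \ref{fact:Aus} applied to $\Gamma'\subset G'$. The kernel of $\Gamma'\to S$ is virtually polycyclic by Fact \ref{fact:Milnor}, hence so is the kernel of $\Gamma\to S$. The hull of the latter is solvable and normal in $G$. So its image in $S(G)$ is finite, and it is trivial because it is torsion free. This kernel is therefore $\Gamma_0$.

The group $\Lambda\cong\Gamma/\Gamma_0$ is torsion free, so it acts freely and properly on the contractible manifold $Y$. Hence $\cd(\Lambda)\leq\dim Y$, with equality only if $\Lambda$ is cocompact \cite[VIII.8.1]{Bro}. By Fact \ref{fact:GH}(2),
\[
d\leq\cd(\Gamma)\leq\cd(\Gamma_0)+\cd(\Lambda)=r+\cd(\Lambda).
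\]
As $\dim X=d-r$, the claim follows.
\end{proof}

Up to now we have made no assumption on the Levi subgroups.

\subsection{Two lemmas in rank one}
\begin{lemma}\label{lem:modules}
Let $\s=\bigoplus\s_i$ be a sum of simple Lie algebras of real rank one, with symmetric space $Y=\prod Y_i$. Let $W$ be a faithful real $\s$-module. Then $\dim W\geq\dim Y$.

Assume that equality holds, and let $W_1\neq0$ be a submodule on which every $\s_i$ with $i\neq1$ acts trivially. Then $\s_1\cong\mathfrak{sl}_2(\R)$ and $W_1$ is its standard module $\R^2$.
\end{lemma}

\begin{proof}
Consider an irreducible summand $W'$ of $W$. Let $I$ be the set of indices of the factors acting non-trivially on it, and let $k=|I|$. Take a non-zero vector $v\in W'$ of highest restricted weight. For $i\in I$, this weight is non-zero on the Cartan subspace $\fa_i$ of $\s_i$.

Let $\n_i^-$ be the sum of the negative restricted root spaces of $\s_i$. It has dimension $\dim Y_i-1$. Each non-zero root vector $\xi\in\n_i^-$ belongs to an $\mathfrak{sl}_2$-triple with neutral element in $\fa_i$, for which $v$ is a highest vector of non-zero weight. So $\xi v\neq0$, and $\xi\mapsto\xi v$ is injective on $\n_i^-$.

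Fix a non-zero root vector $\xi_i\in\n_i^-$ for each $i\in I$. The same argument, applied to one factor after another, gives $(\prod_{i\in I'}\xi_i)v\neq0$ for each of the $2^k-k-1$ subsets $I'\subset I$ with at least two elements. Comparing weights, we see that these vectors, the line $\R v$ and the spaces $\n_i^-v$ are independent. Thus
\[
\dim W'\geq 1+\sum_{i\in I}(\dim Y_i-1)+2^k-k-1=\sum_{i\in I}\dim Y_i+(2^k-2k).
\]
Since $2^k\geq2k$ and $W$ is faithful, summing over the irreducible summands gives $\dim W\geq\dim Y$.

If equality holds, then no summand is trivial, each factor acts on exactly one summand, and each summand has dimension $\sum_{i\in I}\dim Y_i$. So $W_1$ is irreducible and equals $\R v\oplus\n_1^-v$. Its highest weight space is then the line $\R v$, whose stabilizer is a minimal parabolic subgroup. The orbit of this line is the sphere $\partial Y_1$, and it is open and closed in $\mathbb P(W_1)$. A real projective space of positive dimension is a sphere only if it is a circle. Hence $\dim W_1=2$.
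\end{proof}

\begin{lemma}\label{lem:plane}
Let $\Lambda_1$ be a torsion free group acting affinely on $\R^2$. Assume that the linear part $L$ maps it isomorphically onto a cocompact lattice of $\SL_2(\R)$. Then no orbit map $\Lambda_1\to\R^2$ is proper.
\end{lemma}

\begin{proof}
The group $\Lambda_1$ acts freely and properly on $\SL_2(\R)/\SO(2)$. A partition of unity gives a smooth right $\SO(2)$-invariant map $b:\SL_2(\R)\to\R^2$ with $b(L(\lambda)g)=\lambda\, b(g)$. Put $a_s=\mathrm{diag}(e^s,e^{-s})$. The function $g\mapsto g^{-1}\frac{d}{ds}\big|_{s=0}b(ga_s)$ is $\Lambda_1$-invariant, so it is bounded by a constant $c$.

Fix $y\in\R^2$. For $u\in\SO(2)$ and $s\geq0$, write
\[
u^{-1}\big(y-b(ua_s)\big)=\big(w_1(u,s),w_2(u,s)\big).
\]
Then $|\partial_sw_1|\leq ce^s$ and $|\partial_sw_2|\leq ce^{-s}$. So $w_2(u,s)$ converges uniformly to a continuous function $t(u)$ as $s\to\infty$. Since $b(-g)=b(g)$, we have $t(-u)=-t(u)$. Hence $t(u)=0$ for some $u$.

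For this $u$ we have $w_1=O(e^s)$ and $w_2=O(e^{-s})$, so $(ua_s)^{-1}(y-b(ua_s))$ is bounded. Write $ua_s=L(\lambda_s)g_s$ with $\lambda_s\in\Lambda_1$ and $g_s$ in a fixed compact set. Then
\[
\lambda_s^{-1}y=b(g_s)+g_s(ua_s)^{-1}\big(y-b(ua_s)\big)
\]
is bounded, while $\lambda_s$ leaves every finite set.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:affine}(a)]
If $S$ is trivial, then $\Gamma=\Gamma_0$ by Proposition \ref{prop:dim}. So $\Gamma$ is virtually polycyclic of Hirsch length $r=\dim N\leq d$, and $\Omega=V$ by Fact \ref{fact:GH}(3). We now assume that $S$ is non-trivial and seek a contradiction. By hypothesis its simple factors have real rank one.

\medskip\noindent\textbf{The group $\Lambda$ is a cocompact lattice.}
As $G$ is transitive, some maximal connected reductive subgroup of $G$ fixes $x$. Its image $R$ in $G'$ is maximal connected reductive and fixes $o$. Let $\s\cong\mathrm{Lie}(S)$ be the sum of the non-compact simple ideals of $\mathrm{Lie}(R)$, and let $W=T_oX$.

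The $\s$-module $W$ is faithful. Indeed, a simple ideal acting trivially on $W$ consists of analytic vector fields vanishing to order at least two at $o$. This ideal is spanned by its brackets, so the fields vanish to every order, hence identically. This is impossible, since $G'$ acts faithfully on $X$. Lemma \ref{lem:modules} and Proposition \ref{prop:dim} now show that $\dim W=\dim Y$ and that $\Lambda$ is cocompact in $S$.

\medskip\noindent\textbf{An irreducible factor.}
The map $\Gamma'\to\Lambda$ has finite kernel, and $\Gamma'$ is virtually torsion free. Decompose $\Lambda$ into irreducible lattices \cite[Theorem 5.22]{Rag}. We obtain a splitting $S=S_1\times S_2$ with $S_1\neq1$, and a torsion free finite index subgroup $\Lambda_1\times\Lambda_2$ of $\Gamma'$. Each $\Lambda_i$ maps isomorphically onto a cocompact lattice of $S_i$, which is irreducible for $i=1$.

Let $G_i\subset G'$ be the hull of $\Lambda_i$. We may assume $\Lambda_i\subset G_i$. The groups $G_1$ and $G_2$ commute and generate $G'$, so they are normal. Moreover $S(G_i)=S_i$, and $\s=\s_1\oplus\s_2$ with $\s_i\subset\mathrm{Lie}(G_i)$.

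Let $U$ be the unipotent radical of $G_1$. By normality $G_1=U(G_1\cap R)$, so the orbit $X_1=G_1o$ equals $Uo$. It is not a point, for otherwise the normal subgroup $G_1$ would fix all of $X$. Thus $U\neq1$. By Fact \ref{fact:Margulis}, the group $S_1$ has real rank one.

The algebra $\s_2$ fixes $o$ and commutes with $G_1$, so it acts trivially on the non-zero submodule $W_1=T_oX_1$. By Lemma \ref{lem:modules}, we get $S_1\cong\PSL_2(\R)$ and $W_1\cong\R^2$.

\medskip\noindent\textbf{Final contradiction.}
The stabilizer $U_o$ is an algebraic subgroup of $U$, so it is connected. In the nilpotent algebra $\mathfrak u$, the normalizer of $\mathfrak u_o$ is strictly larger than $\mathfrak u_o$, and it is $\s_1$-invariant. As $\mathfrak u/\mathfrak u_o=W_1$ is irreducible, $U_o$ is normal in $U$. Hence $X_1=U/U_o$ is the vector group $\R^2$, and $G_1$ acts on it affinely.

The stabilizer of $o$ in $G_1$ preserves the volume of $W$. It acts trivially on $W/W_1$, because $G_1$ is normal. So the linear part of the action on $X_1$ is a homomorphism from $G_1$ onto $\SL_2(\R)$. It induces an isomorphism $S_1\to\PSL_2(\R)$. Therefore Lemma \ref{lem:plane} applies to $\Lambda_1$, and the orbit map of $\Lambda_1$ at $o$ is not proper. This contradicts \eqref{eq:proper}.
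\end{proof}

\section{The Kleinian case in rank two}\label{sec:ranktwo}

\begin{proof}[Proof of Theorems \ref{thm:ranktwo} and \ref{thm:main}]
Let $\Gamma\subset J\ltimes V$ divide $\Omega$, and let $H\subset J$ be the Zariski closure of $L(\Gamma)$. Up to finite index, $H$ and $J$ are Zariski connected. By Theorem \ref{thm:affine}(a), we may assume that a Levi subgroup of $H$ has a simple factor $F$ of real rank two.

The Levi subgroups of a proper parabolic subgroup of $J$ have real rank at most one. So $H$ lies in no such subgroup, and it is reductive by Fact \ref{fact:BT}.

A maximal split torus of $F$ is also maximal in $H$ and in $J$. Hence the restricted Weyl group of $F$ embeds in that of $J$, which by hypothesis has no element of order three. Thus $F$ is of type $B_2$ or $BC_2$, and its Weyl group contains $-\mathrm{Id}$. Theorem \ref{thm:affine}(b) gives $\Omega=V$.

Theorem \ref{thm:main} is the case $J=\OO(2,n)$. This group is of type $B_2$ for $n\geq3$, of type $A_1\times A_1$ for $n=2$, and of rank at most one for $n\leq1$.
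\end{proof}

\section{Beyond the Kleinian case: the universal cover}\label{sec:cover}

\subsection{A product structure}
The orthogonal projection of $\R^{p,q}$ onto a maximal positive definite subspace does not shorten spacelike vectors. This is the classical reason why complete spacelike submanifolds of dimension $q$ are graphs. We apply the same inequality to a distribution which need not be integrable.

\begin{theorem}\label{thm:product}
Let $(M,g)$ be a compact flat manifold of signature $(p,q)$, with developing map $D$. Let $P\subset\R^{p,q}$ be any negative definite affine subspace of dimension $p$, and let $\Sigma=D^{-1}(P)$.
\begin{itemize}
\item[(1)] $\M$ is diffeomorphic to $\Sigma\times\R^q$. In particular, $\Sigma$ is non-empty, connected and simply connected.
\item[(2)] If $D:\Sigma\to P$ is bijective, then $M$ is complete.
\end{itemize}
\end{theorem}

\begin{proof}
Choose orthonormal coordinates $\R^{p,q}=\R^p\times\R^q$ with $P=\R^p\times\{0\}$, and write $D=(D_-,D_+)$. Choose a $g$-orthogonal splitting $TM=T^-\oplus T^+$ into a negative definite and a positive definite subbundle. Reversing the sign of $g$ on $T^-$ gives a Riemannian metric $g_0$. Its lift to $\M$ is complete, since $M$ is compact. On $\M$, every $v\in T^+$ satisfies
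\begin{equation}\label{eq:ineq}
g_0(v,v)=g(v,v)=|dD_+(v)|^2-|dD_-(v)|^2.
\end{equation}
So $dD_+:T^+\to\R^q$ is an isomorphism at each point. For $u\in\R^q$, let $\xi_u$ be the section of $T^+$ with $dD_+(\xi_u)=u$. By \eqref{eq:ineq}, its $g_0$-norm is at most $|u|$. Its flow $\phi^t_u$ is therefore complete, and $D_+\circ\phi_u^t=D_++tu$. The smooth map
\[
\Sigma\times\R^q\to\M,\qquad(z,u)\mapsto\phi_u^1(z)
\]
has the smooth inverse $z\mapsto\big(\phi^{-1}_{D_+(z)}(z),D_+(z)\big)$. This proves (1).

For (2), use $D$ to identify $\Sigma$ with $\R^p$, and fix $u$. The map $\phi^1_u$ sends $\Sigma$ diffeomorphically onto $D_+^{-1}(u)$. So $\psi_u=D_-\circ\phi_u^1$ is a local diffeomorphism of $\R^p$. By \eqref{eq:ineq} we have $|dD_-(\xi_u)|\leq|u|$, hence $\psi_u$ moves each point by at most $|u|$. It is thus proper, so it is a covering, and so it is a diffeomorphism. Therefore $D$ maps each $D_+^{-1}(u)$ bijectively onto $\R^p\times\{u\}$, and $D$ is a diffeomorphism.
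\end{proof}

\begin{remark}
For $p=1$, every $\Sigma$ is a connected curve immersed in a line, so $D$ is injective. Together with Theorem \ref{thm:affine}(a), this recovers Carri\`ere's theorem on flat Lorentz manifolds.
\end{remark}

\subsection{Signature $(2,n)$}
\begin{proof}[Proof of Theorem \ref{thm:general}]
For $p=2$, the surface $\Sigma$ is simply connected. It is not compact, since it immerses in a plane. So it is diffeomorphic to $\R^2$, and $\M$ is diffeomorphic to $\R^{n+2}$.

Condition (i) clearly implies (ii) and (iv). It implies (iii) by \cite{AMS}, where it is shown that a group of isometries acting properly discontinuously and cocompactly on $\R^{2,n}$ is virtually solvable. The implication (ii)$\Rightarrow$(i) is Theorem \ref{thm:main}.

Assume (iii). Passing to a finite cover, we may suppose that $M$ is orientable and $\pi_1(M)$ is solvable. As $M$ is aspherical, $\pi_1(M)$ is a Poincar\'e duality group of dimension $n+2$. By a theorem of Bieri \cite{Bie}, a solvable Poincar\'e duality group is polycyclic, and its Hirsch length equals its dimension. The holonomy group is a quotient of $\pi_1(M)$, so it is polycyclic of Hirsch length at most $n+2$. Hence $M$ is complete by Fact \ref{fact:GH}(3).

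Finally assume (iv). Lift the given tangent plane to $\M$, and let $P$ be the affine plane onto which it develops. The exponential map gives a continuous section of the local diffeomorphism $D:\Sigma\to P$. The image of this section is open and closed in $\Sigma$, which is connected. So $D:\Sigma\to P$ is bijective, and $M$ is complete by Theorem \ref{thm:product}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis, G. A. Soifer, The Auslander conjecture for groups leaving a form of signature $(n-2,2)$ invariant, \emph{Israel J. Math.} 148 (2005), 11--21.

\bibitem{Bie} R. Bieri, Gruppen mit Poincar\'e-Dualit\"at, \emph{Comment. Math. Helv.} 47 (1972), 373--396.

\bibitem{BT} A. Borel, J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.

\bibitem{Bro} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

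\bibitem{Car} Y. Carri\`ere, Autour de la conjecture de L. Markus sur les vari\'et\'es affines, \emph{Invent. Math.} 95 (1989), 615--628.

\bibitem{DGH1} F. Diaf, B. Galiay, M. Hanounah, Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature $(2,2)$, arXiv:2601.01276.

\bibitem{DGH2} F. Diaf, B. Galiay, M. Hanounah, On divisible domains of the flat affine space with parallel volume, arXiv:2611.19331.

\bibitem{GH1} W. M. Goldman, M. W. Hirsch, The radiance obstruction and parallel forms on affine manifolds, \emph{Trans. Amer. Math. Soc.} 286 (1984), 629--649.

\bibitem{GH2} W. M. Goldman, M. W. Hirsch, Affine manifolds and orbits of algebraic groups, \emph{Trans. Amer. Math. Soc.} 295 (1986), 175--198.

\bibitem{GK} W. M. Goldman, Y. Kamishima, The fundamental group of a compact flat Lorentz space form is virtually polycyclic, \emph{J. Differential Geom.} 19 (1984), 233--240.

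\bibitem{GM} F. Grunewald, G. A. Margulis, Transitive and quasitransitive actions of affine groups preserving a generalized Lorentz-structure, \emph{J. Geom. Phys.} 5 (1988), 493--531.

\bibitem{Han} M. Hanounah, On completeness of certain locally symmetric pseudo-Riemannian manifolds of signature $(2,2)$, arXiv preprint, 2025.

\bibitem{Kli} B. Klingler, Compl\'etude des vari\'et\'es lorentziennes \`a courbure constante, \emph{Math. Ann.} 306 (1996), 353--370.

\bibitem{LS} T. Leistner, D. Schliebner, Completeness of compact Lorentzian manifolds with abelian holonomy, \emph{Math. Ann.} 364 (2016), 1469--1503.

\bibitem{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mil} J. Milnor, On fundamental groups of complete affinely flat manifolds, \emph{Adv. Math.} 25 (1977), 178--187.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

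\bibitem{Soi} G. A. Soifer, Affine crystallographic groups, \emph{Amer. Math. Soc. Transl. Ser. 2} 163 (1995), 165--170.

\bibitem{Tho} N. Tholozan, Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques, \emph{Ann. Inst. Fourier} 65 (2015), 1921--1952.

\bibitem{Tom} G. Tomanov, The virtual solvability of the fundamental group of a generalized Lorentz space form, \emph{J. Differential Geom.} 32 (1990), 539--547.

\end{thebibliography}
\end{document}
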